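# Families of Permutations with Few Disjoint Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for every $t$, every $n\ge n_0(t)$ and every $m$, the first $m$ permutations of $[n]$ in lexicographic order contain the fewest pairs agreeing on fewer than $t$ points, among all families of $m$ permutations. The case $t=1$ solves, for large $n$, the supersaturation problem for intersecting families of permutations. Balogh, Das, Liu, Sharifzadeh and Tran had solved it for $m$ close to a small multiple of $(n-1)!$. The proof is built on Filmus's method for rounding nearly linear functions on $S_n$.

## 1 Introduction

Let $A$ be a family of permutations of $[n]=\{1,\dots,n\}$. Two permutations are *$t$-disjoint* if they agree on fewer than $t$ points, and *disjoint* if they agree nowhere. Deza and Frankl [DF77] proved that if $A$ contains no disjoint pair then $|A|\le(n-1)!$. Ellis, Friedgut and Pilpel [EFP11] proved that if $A$ contains no $t$-disjoint pair, and $n$ is large in terms of $t$, then $|A|\le(n-t)!$.

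We are interested in families of arbitrary size $m$, for which there are three natural questions:

1. How few disjoint pairs can $A$ contain?
2. How few $t$-disjoint pairs can $A$ contain?
3. How small can the edge boundary of $A$ be in the graph $G_{n,t}$, in which two distinct permutations are adjacent if they agree on at least $t$ points?

One family answers all three. Order $S_n$ lexicographically by the sequence $\pi(1),\dots,\pi(n)$, and let $L_m$ consist of the first $m$ permutations. Let $D_n$ be the number of derangements of $[n]$.

**Theorem 1.1.** *Let $n$ be sufficiently large, and let $A\subseteq S_n$ have size $m=j(n-1)!+r$, where $0\le r<(n-1)!$. Then the number of unordered disjoint pairs in $A$ is at least*
$$\frac{D_n}{n-1}\left(\binom j2(n-1)!+jr\right).$$
*Equality holds for $A=L_m$.*

**Theorem 1.2.** *For every $t\ge1$ there is $n_0(t)$ such that if $n\ge n_0(t)$, then every $A\subseteq S_n$ contains at least as many $t$-disjoint pairs as $L_{|A|}$.*

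**Theorem 1.3.** *If $n\ge n_0(t)$, then the edge boundary of every $A\subseteq S_n$ in $G_{n,t}$ is at least as large as that of $L_{|A|}$.*

The case $|A|=(n-t)!+1$ of Theorem 1.2 contains the bound of [EFP11].

Some lower bound on $n$ is necessary. The $26$ permutations in $S_8$ that fix at least five of the points $1,\dots,6$ contain no $4$-disjoint pair, whereas $L_{26}$ does. Our proof is written asymptotically, and gives no explicit value for $n_0(t)$.

**Background.** For families of sets, the problem of minimizing the number of disjoint pairs goes back to Frankl [Fra77] and Ahlswede [Ahl80]. Its uniform version was studied by Bollobás and Leader [BL03] and by Das, Gan and Sudakov [DGS16].

The closest earlier work is due to Balogh, Das, Liu, Sharifzadeh and Tran [BDLST19]. Using the stability theorem of Ellis, Filmus and Friedgut [EFF15], they proved Theorem 1.1 for $m=(k+\epsilon)(n-1)!$, where $k\le c\sqrt n$ is an integer and $|\epsilon|\le c/k^3$. They raised the problem of the remaining sizes, which include $m=\frac32(n-1)!$. Exact multiples of $(n-1)!$ can be handled using the least eigenvalue of the derangement graph, found by Renteln [Ren07].

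For $t\ge2$, the range of $t$ in [EFP11] has been greatly extended [KZ24, KLMS24], but these works concern families with no $t$-disjoint pairs. We know of no earlier exact supersaturation results for $t\ge2$, beyond what the eigenvalue bound gives. At the other extreme, $G_{n,n-2}$ is the transposition graph, for which the optimality of $L_m$ is a conjecture of Ben Efraim (see [EFF17]). Our results do not cover that case.

Our starting point is Filmus's work [Fil21] on Boolean functions on $S_n$ that are close to linear. He restricts such a function to random Boolean cubes, deduces that the second differences of its coefficients are close to integers, and rounds them to obtain an integer combination of cosets. This suits our problem because the number of $t$-disjoint pairs is governed by a quadratic form that vanishes on cosets. Subtracting an integer combination of cosets from a counterexample leaves a signed remainder, essentially confined to one coset, which can be compared with an initial segment exactly. We also use Talagrand's inequality [Tal95], and a decomposition into spread pieces taken from Kupavskii and Zakharov [KZ24].

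**Structure of the paper.** Section 2 introduces the quadratic form. Section 3 reduces a nearly optimal family to a remainder. Section 4 analyzes remainders and proves Theorems 1.1–1.3.

**Notation.** We view a permutation $\pi$ as the set of *cells* $(i,\pi(i))$, so that $\pi,\sigma$ are $t$-disjoint if $|\pi\cap\sigma|<t$. A *line* is a row or a column. A *pattern* is a set $S$ of cells, no two on a line. The set $C_S=\{\pi:S\subseteq\pi\}$ is an *$|S|$-coset*, and we identify it with $S_{n-|S|}$.

Families, including single permutations, are identified with their indicator functions. Norms and inner products use the counting measure, and $\|\cdot\|$ is the $L_2$ norm. We write $\Sigma\varphi=\sum_\pi\varphi(\pi)$ and
$$N(\varphi,\psi)=\sum_{|\pi\cap\sigma|<t}\varphi(\pi)\psi(\sigma),\qquad N(\varphi)=N(\varphi,\varphi).$$
Thus $N(A)$ is twice the number of $t$-disjoint pairs in $A$.

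For a cell $z$, let $x_z(\pi)=1$ if $z\in\pi$, and $x_z(\pi)=0$ otherwise. A function on $S_k$ is *linear* if it lies in the span of the $x_z$. The projection of $f$ onto the linear functions is $f^{\le1}$, and $f^{>1}=f-f^{\le1}$. A *dictator* is a sum of $x_z$ over a set of cells on one line; the constants $0$ and $1$ are dictators.

Let $p_j=\Pr[\mathrm{Poisson}(1)<j]$. Let $\tau(y)=\{y\}(1-\{y\})$, where $\{y\}$ is the fractional part; this function is even, continuous and $1$-periodic.

Throughout, $t$ is fixed and $n$ tends to infinity along a sequence. Error terms are uniform over permutations and patterns. *Almost all* means all but an $n^{-\omega(1)}$ fraction.

## 2 The quadratic form

Fix a *level* $s\in\{1,\dots,t\}$, and put
$$M=(n-s)!,\qquad \ell=p_{t-s+1}-p_{t-s},\qquad \ell'=p_{t-s+2}-p_{t-s+1}.$$
Both $\ell$ and $\ell'$ are positive constants. Level $s$ is used for families whose size lies between $M$ and $(n-s+1)!$.

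We define the form in Section 2.1, and estimate it inside an $(s-1)$-coset in Section 2.2. Section 2.3 treats families close to dictators, and Section 2.4 evaluates the form on initial segments.

### 2.1 Cosets

**Lemma 2.1.** *Let $S$ be a pattern of size at most $t+1$.*

(a) *Every $\pi$ satisfies $N(\pi,C_S)=(p_{t-|\pi\cap S|}+o(1))|C_S|$.*

(b) *There are numbers $a,b$, depending only on $n,t,s$, such that if $|S|=s$, then $N(\pi,C_S)=a$ when $\pi\in C_S$, and $N(\pi,C_S)=b$ when $|\pi\cap S|=s-1$.*

(c) *For all $\pi,\sigma$, at least $(e^{-2}-o(1))|C_S|$ members of $C_S$ contain no cell of $(\pi\cup\sigma)\setminus S$.*

*Proof.* Let $T$ be a set of cells of a $k\times k$ board, with at most two on each line. The number of cells of $T$ in a random permutation has $j$th factorial moment $(|T|/k)^j+O_j(1/k)$. Hence its distribution is within $o(1)$ of $\mathrm{Poisson}(|T|/k)$.

Apply this to the board obtained by deleting the rows and columns of $S$. Every permutation has $n-O(1)$ cells on this board, which gives (a) and (c). If $|S|=s$, then $\pi$ has exactly $n-s$ cells on the board when $\pi\in C_S$, and exactly $n-s-1$ when $|\pi\cap S|=s-1$. Part (b) follows by symmetry. ∎

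Put $\Lambda=b-a$, so that $\Lambda=(\ell+o(1))M$ and $b/M=p_{t-s+1}+o(1)$. Define
$$Q(\varphi,\psi)=N(\varphi,\psi)+\Lambda\langle\varphi,\psi\rangle-\frac bM\,\Sigma\varphi\,\Sigma\psi,\qquad Q(\varphi)=Q(\varphi,\varphi).$$
We write $Q_s$ when the level has to be specified. If $|A|=|B|$ then $Q(A)-Q(B)=N(A)-N(B)$.

For $|S|=s$ and large $n$, Lemma 2.1 gives the main property of $Q$:
$$Q(\pi,C_S)=0\ \text{ if }|\pi\cap S|\ge s-1,\qquad Q(\pi,C_S)>0\ \text{ otherwise.}\tag{1}$$

### 2.2 Spectrum

The eigenvalue estimate below follows the trace argument of [EFP11].

**Lemma 2.2.** *Let $\varphi$ be supported on an $(s-1)$-coset $Y$. Then $Q(\varphi,h)=0$ for every linear function $h$ on $Y$, and*
$$Q(\varphi)=(1+O(1/n))\,\Lambda\|\varphi^{>1}\|^2,$$
*where the projection is taken in $Y$.*

*Proof.* The linear functions on $Y$ are spanned by the $s$-cosets in $Y$, so the first claim follows from (1). Therefore
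$$Q(\varphi)=Q(\varphi^{>1})=N(\varphi^{>1})+\Lambda\|\varphi^{>1}\|^2.$$

Identify $Y$ with $S_k$, where $k=n-s+1$. On $Y$, the form $N$ comes from the normal Cayley graph generated by the permutations with at most $t-s$ fixed points. An irreducible character $\chi$ of degree $d$ contributes the eigenvalue $\lambda=d^{-1}\sum\chi(\sigma)$, summed over the generators, with multiplicity $d^2$. The squares of all eigenvalues sum to at most $k!^2$, so $|\lambda|\le k!/d$.

The trivial and standard characters account for the linear functions. For $k\ge9$, every other irreducible character has degree at least $k(k-3)/2$, except for $\mathrm{sgn}$ and $\mathrm{sgn}\cdot(\mathrm{fix}-1)$ [Ras77]. These two have eigenvalues of size $k^{O(1)}$, because the signs of the derangements of $j$ points sum to $(-1)^{j-1}(j-1)$. Hence
$$|N(\varphi^{>1})|\le O(k!/k^2)\|\varphi^{>1}\|^2=O(\Lambda/n)\|\varphi^{>1}\|^2.\qquad∎$$

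### 2.3 Dictators

We need the following form of [Fil21, Theorem 1.5]. It is obtained by taking the balance parameter there to be a constant multiple of $\sqrt\epsilon$; less balanced functions are $O(\sqrt\epsilon)$-close to a constant.

**Theorem 2.3** (Filmus). *If $f\colon S_k\to\{0,1\}$ satisfies $\|f^{>1}\|^2\le\epsilon\, k!$, then $f$ differs from some dictator on $O(\sqrt\epsilon)\,k!$ permutations.*

**Lemma 2.4.** *Let $|S|\le t$, and let $R\subseteq C_S$ satisfy $\|R^{>1}\|^2=o(|C_S|)$, where the projection is taken in $C_S$. Then every $\pi\in S_n$ satisfies*
$$N(\pi,R)=p_{t-|\pi\cap S|}|R|+o(|C_S|).$$

*Proof.* By Theorem 2.3, we may assume that $R$ is a disjoint union of cosets $C_{S\cup\{z\}}$, with all the cells $z$ on one line. The permutation $\pi$ contains at most one of these cells, and the corresponding coset has size $o(|C_S|)$. Apply Lemma 2.1(a) to each of the other cosets. ∎

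### 2.4 Initial segments

**Lemma 2.5.** *Let $m\le(n-s+1)!$ and $0\le r<M$, with $m\equiv\pm r\pmod M$. Then*
$$Q(L_m)=Q(L_r)=(\tau(m/M)+o(1))\Lambda M$$
*and*
$$Q(L_{r+1})-Q(L_r)=\Lambda(1-2r/M)+o(M).$$

*Proof.* The family $L_m$ lies in the coset $Y$ that fixes $1,\dots,s-1$. The value $\pi(s)$ partitions $Y$ into $s$-cosets, which are consecutive in the lexicographic order.

If $m=jM+r$, then $L_m$ consists of $j$ of these cosets together with the first $r$ members of the next. If $m=jM-r$, then it consists of $j$ of these cosets with the last $r$ members removed. In both cases the $r$ permutations are obtained from $L_r$ by renaming values, which preserves $Q$. Thus $Q(L_m)=Q(L_r)$ by Lemma 2.2.

The family $L_r$ lies in the $s$-coset $L_M$, where it differs from a dictator on at most $M/(n-s)$ permutations. By Lemma 2.4, $N(\pi,L_r)=p_{t-s}r+o(M)$ for all $\pi\in L_M$. This gives $Q(L_r)=\Lambda r-\ell r^2+o(M^2)$, which is the first estimate. If $\pi$ is the last member of $L_{r+1}$, then
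$$Q(L_{r+1})-Q(L_r)=2Q(\pi,L_r)+Q(\pi)=-2\ell r+\Lambda+o(M),$$
which is the second. ∎

## 3 Subtracting cosets

Let $\theta\in[0,1)$ be a constant. An integer-valued function $\varphi$ is a *$\theta$-remainder* in either of the following cases:

- $\theta=0$ and $\|\varphi\|_1=o(M)$.
- $\theta>0$, and there are a pattern $S$ of size $s$ and a family $R\subseteq C_S$ of size $(\theta+o(1))M$ such that $\|\varphi-R\|_1=o(M)$ and such that $|\pi\cap S|\ge s-1$ whenever $\varphi(\pi)<0$.

This section is devoted to the following lemma.

**Lemma 3.1.** *Suppose that $M<|A|\le(n-s+1)!$, that $|A|/M\to\theta$ modulo $1$, and that $Q(A)\le(\tau(\theta)+o(1))\Lambda M$. Then, along a subsequence, there is an integer combination $h$ of $s$-cosets such that $A-h$ is a $\theta$-remainder and $Q(A-h)\le Q(A)$.*

Section 3.1 shows how to approximate a nearly linear family by an integer combination of cosets, with an error of mass $O(M)$. Section 3.2 computes $Q$ to first order, and Section 3.3 uses this to turn a function of mass $O(M)$ into a remainder. Section 3.4 combines these steps.

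### 3.1 Reduction to the cube

We use two standard facts about $S_k$, both of which follow from $\mathbb E[x_{i,j}x_{i',j'}]=1/(k(k-1))$ for $i\ne i'$ and $j\ne j'$. First,
$$\operatorname{Var}\Big[\sum_z c_zx_z\Big]\le\frac1{k-1}\sum_zc_z^2,\tag{2}$$
with equality if the coefficients sum to zero on every line. Second, if $f$ has mean $\mu$, and has mean $v_z$ on the coset $C_{\{z\}}$, then
$$f^{\le1}=\mu+\frac{k-1}k\sum_z(v_z-\mu)x_z.\tag{3}$$

The *second difference* of $g=\sum c_{i,j}x_{i,j}$ on the *square* $\{i,i'\}\times\{j,j'\}$ is $c_{i,j}+c_{i',j'}-c_{i,j'}-c_{i',j}$. It is the change in $g$ under a transposition, so it depends only on the function $g$. Fix a cell $(i_0,j_0)$, and let $d_{i,j}=c_{i,j}+c_{i_0,j_0}-c_{i,j_0}-c_{i_0,j}$. Since the $x_z$ sum to $1$ on every line,
$$g=\text{constant}+\sum_{i,j}d_{i,j}x_{i,j}.\tag{4}$$

For Boolean $f$, the next lemma follows from [Fil21, Lemma 2.3]. We keep the random cubes and the choice of $(i_0,j_0)$ from that proof. In place of the Friedgut–Kalai–Naor theorem we use a characteristic function estimate, of the kind familiar from Littlewood–Offord theory, which requires only integrality.

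**Lemma 3.2.** *There is $\epsilon_0>0$ such that the following holds for $k\ge4$ and $\epsilon\le\epsilon_0$. If $f\colon S_k\to\mathbb Z$ satisfies $\|f^{>1}\|^2\le\epsilon\,k!$, then some integer combination $h$ of the $x_z$ satisfies $\|f-h\|^2=O(\epsilon)\,k!$.*

*Proof.* Let $g=f^{\le1}$. Since $f$ is integer-valued,
$$\mathbb E[\cos2\pi g]=\mathbb E[\cos2\pi f^{>1}]\ge1-2\pi^2\epsilon.$$

Choose uniformly at random $\lfloor k/2\rfloor$ squares, no two of which meet a common line. The permutations having two cells in each of the squares form a Boolean cube, and a random point of this random cube is uniform in $S_k$.

On the cube, $g$ is an affine function whose coefficients are, up to sign, the second differences on the chosen squares. Let $\delta_1,\delta_2,\dots$ be their distances from $\mathbb Z$, and put $X=\sum\delta_i^2$. The mean of $e^{2\pi\sqrt{-1}\,g}$ on the cube has modulus
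$$\prod_i\cos\pi\delta_i\le e^{-X}\le\frac1{1+X}.$$
Hence $\mathbb E[X/(1+X)]\le2\pi^2\epsilon$.

Any two of the chosen squares are uniformly distributed over a set containing at least $1/36$ of all ordered pairs of squares. Therefore $\mathbb E[X^2]\le\mathbb E[X]+36\,\mathbb E[X]^2$. By Cauchy–Schwarz,
$$\mathbb E[X]^2\le\mathbb E\Big[\frac X{1+X}\Big]\,\mathbb E[X+X^2]\le2\pi^2\epsilon\,\big(2\,\mathbb E[X]+36\,\mathbb E[X]^2\big).$$
For small $\epsilon_0$ this gives $\mathbb E[X]=O(\epsilon)$, and so $\mathbb E[\delta_1^2]=O(\epsilon/k)$.

By averaging, we can choose $(i_0,j_0)$ so that the coefficients in (4) satisfy $\sum\operatorname{dist}(d_{i,j},\mathbb Z)^2=O(\epsilon k)$. Let $e_{i,j}$ be an integer nearest to $d_{i,j}$. By (2), the integer-valued function $f-\sum e_{i,j}x_{i,j}$ has variance $O(\epsilon)$. Its mean is therefore within $O(\sqrt\epsilon)$ of an integer $e$. Take $h=e\sum_jx_{1,j}+\sum e_{i,j}x_{i,j}$. ∎

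### 3.2 Spread representation

For a nonempty $B\subseteq S_n$, define
$$d(\pi,B)=\max_w\min_{\sigma\in B}\sum_{i:\,\pi(i)\ne\sigma(i)}w_i,$$
where $w$ ranges over the nonnegative vectors with $\sum w_i^2\le1$.

**Theorem 3.3** (Talagrand [Tal95, Theorem 5.1]). *For uniform $\pi\in S_n$ and $y\ge0$, we have $\Pr[\pi\in B]\cdot\Pr[d(\pi,B)\ge y]\le e^{-y^2/16}$.*

Put $\gamma=n^{-1/(4t+8)}$. A function $\psi$ supported on $C_S$ is *spread in $C_S$* if $\|\psi x_z\|_1\le\gamma\|\psi\|_1$ for every cell $z\notin S$.

**Lemma 3.4.** *If $|S|\le t$ and $\psi$ is spread in $C_S$, then almost all $\pi\in S_n$ satisfy*
$$N(\pi,\psi)=p_{t-|\pi\cap S|}\,\Sigma\psi+o(\|\psi\|_1).$$
*The estimates are uniform in $\psi$.*

*Proof.* Assume that $\|\psi\|_1=1$, and let $\nu$ be the positive or the negative part of $\psi$, viewed as a measure. Fix $j\in[t]$, and define
$$F(\pi)=\nu\big(\{\sigma:|(\pi\cap\sigma)\setminus S|\ge j\}\big).$$
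The Poisson approximation in the proof of Lemma 2.1 gives $\mathbb E[F]=(1-p_j)\Sigma\nu+o(1)$.

Given $\pi$, mark $j$ cells of $(\pi\cap\sigma)\setminus S$ for each $\sigma$ counted by $F(\pi)$. Let $w_i$ be the measure of those $\sigma$ for which $(i,\pi(i))$ is marked. Then $w_i\le\gamma$ and $\sum w_i\le t$, so $\sum w_i^2\le t\gamma$. Moreover, every $\pi'$ satisfies
$$F(\pi')\ge F(\pi)-\sum_{i:\,\pi(i)\ne\pi'(i)}w_i.$$
By Theorem 3.3, for every $y$,
$$\Pr[F\le y]\cdot\Pr[F\ge y+\gamma^{1/4}]\le\exp\big(-\gamma^{-1/2}/(16t)\big).$$
So $F(\pi)$ is within $\gamma^{1/4}$ of a median of $F$ for almost all $\pi$. As $0\le F\le1$, this median is $\mathbb E[F]+o(1)$.

To finish, note that $N(\pi,\nu)=\Sigma\nu-F(\pi)$ when $j=t-|\pi\cap S|$, and that $N(\pi,\nu)=0=p_0$ when $|\pi\cap S|=t$. ∎

**Lemma 3.5.** *Suppose that $\|\varphi\|_1=\Omega(M)$ and $\|\varphi\|^2=O(\|\varphi\|_1)$. There are restrictions $\varphi_S$ of $\varphi$ to disjoint sets, indexed by distinct patterns of size at most $s$, such that each $\varphi_S$ is nonzero and spread in $C_S$, and $\|\varphi-\sum\varphi_S\|_1=o(\|\varphi\|_1)$.*

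*Put $u_S=\Sigma\varphi_S/M$. Then almost all $\pi$ satisfy*
$$N(\pi,\varphi)=M\sum_Su_S\,p_{t-|\pi\cap S|}+o(\|\varphi\|_1).\tag{5}$$
*Furthermore,*
$$Q(\varphi)=\Lambda\|\varphi\|^2-\ell M^2\sum_{|S|=s}u_S^2+M^2\Phi+o(\|\varphi\|_1^2),\tag{6}$$
*where*
$$\Phi=\sum_{|S\cap S'|\le s-2}\big(p_{t-|S\cap S'|}-p_{t-s+1}\big)u_Su_{S'}.$$

*Proof.* Start with $\psi=\varphi$. While $\|\psi\|_1>\gamma\|\varphi\|_1$, choose a pattern $S$ that is maximal subject to $|S|\le s+1$ and $\|\psi\, C_S\|_1\ge\gamma^{|S|}\|\psi\|_1$. Let $\varphi_S$ be the restriction of $\psi$ to $C_S$, and subtract it from $\psi$.

By Cauchy–Schwarz, an $(s+1)$-coset carries mass at most
$$\|\varphi\|\sqrt{M/(n-s)}=O(n^{-1/2})\|\varphi\|_1<\gamma^{s+2}\|\varphi\|_1.$$
Hence $|S|\le s$, and $\varphi_S$ is spread by maximality. No pattern is chosen twice, so there are $n^{O(1)}$ pieces. Applying Lemma 3.4 to each of them gives (5).

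By Cauchy–Schwarz again, the permutations for which (5) fails carry mass $o(\|\varphi\|_1)$. For any $S$ and $S'$, we have $|\pi\cap S|=|S'\cap S|$ on all but an $s\gamma$ fraction of the mass of $\varphi_{S'}$. Summing (5) against $\varphi$ therefore gives
$$N(\varphi)=M^2\sum_{S,S'}p_{t-|S\cap S'|}\,u_Su_{S'}+o(\|\varphi\|_1^2).$$
We also have
$$\frac bM(\Sigma\varphi)^2=p_{t-s+1}M^2\sum_{S,S'}u_Su_{S'}+o(\|\varphi\|_1^2).$$
Subtracting gives (6), since $|S\cap S'|=s$ only when $S=S'$. ∎

### 3.3 Functions of bounded mass

**Lemma 3.6.** *Let $\varphi$ be integer-valued, with $\|\varphi\|^2=O(M)$, $\Sigma\varphi/M\to\theta$ modulo $1$, and $Q(\varphi)\le(\tau(\theta)+o(1))\Lambda M$. Along a subsequence, the following hold.*

(a) *If $\varphi$ is Boolean, then $\varphi-h$ is a $\theta$-remainder, where $h$ is a sum of $s$-cosets whose patterns pairwise share $s-1$ cells.*

(b) *If $\varphi$ is supported on an $(s-1)$-coset $Y$, then $\varphi-h$ is a $\theta$-remainder, where $h$ is an integer combination of $s$-cosets in $Y$. When $\theta>0$, the coset $C_S$ of the remainder lies in $Y$.*

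*Proof.* If $\|\varphi\|_1=o(M)$ along a subsequence, then $\theta=0$ and we take $h=0$. Otherwise $\|\varphi\|_1=\Theta(M)$, since $\|\varphi\|_1\le\|\varphi\|^2$, and Lemma 3.5 applies.

In case (a), all $u_S$ are nonnegative, so $\Phi\ge0$. In case (b), spreadness forces every pattern to contain the pattern of $Y$, so $\Phi=0$.

For $|S|=s$, let $e_S$ be an integer nearest to $u_S$, and put
$$y_S=u_S-e_S,\qquad \xi_S=\varphi_S-e_SC_S.$$
With all sums taken over the patterns of size $s$, put
$$h=\sum e_SC_S,\qquad \xi_0=\varphi-\sum\varphi_S,\qquad \rho=\frac1M\Big(\|\xi_0\|^2+\sum\|\xi_S\|^2\Big).$$
Then $\varphi-h=\xi_0+\sum\xi_S$. The functions $\varphi_S$ and $\xi_S$ have the same variance on $C_S$, that is,
$$\|\varphi_S\|^2/M-u_S^2=\|\xi_S\|^2/M-y_S^2.$$
So (6) gives
$$\rho-\sum y_S^2+\Phi/\ell\le\tau(\theta)+o(1).$$

Let $y=\max|y_S|$, taken to be $0$ if there is no pattern of size $s$, and let $\rho'=\min(\rho,1/2)$. An integer-valued function $\xi$ satisfies $|\Sigma\xi|\le\|\xi\|_1\le\|\xi\|^2$. Hence $\sum|y_S|\le\rho$, $y\le\rho'$, and $\operatorname{dist}(\theta,\mathbb Z)\le\rho+o(1)$. It follows that
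$$\rho(1-y)+\Phi/\ell\le\tau(\theta)+o(1)\le\rho'(1-\rho')+o(1).\tag{7}$$
On the other hand,
$$\rho(1-y)-\rho'(1-\rho')=(\rho-\rho')(1-y)+\rho'(\rho'-y)\ge\frac{\rho-\rho'}2+(\rho'-y)^2.$$
We conclude that $\Phi=o(1)$ and $\rho=y+o(1)$.

If $\theta=0$, then (7) gives $\rho=o(1)$, and so $\|\varphi-h\|_1=o(M)$.

If $\theta>0$, then $y=\Omega(1)$. Let $S$ attain $|y_S|=y$. Since $\rho=y+o(1)$, we have
$$\|\varphi-h-\xi_S\|_1=o(M),\qquad \|\xi_S\|^2=|\Sigma\xi_S|+o(M).$$
Every integer $v$ satisfies $\operatorname{dist}(v,\{0,1\})\le v^2-v$. So $\operatorname{sign}(y_S)\,\xi_S$ is within $o(M)$ in $L_1$ of a subset of $C_S$. If $y_S<0$, decrease $e_S$ by one, which adds $C_S$ to $\xi_S$. Now $\|\varphi-h-R\|_1=o(M)$ for some $R\subseteq C_S$. Comparing sums modulo $M$ gives $|R|=(\theta+o(1))M$.

In case (b), $\varphi-h$ is supported on $Y$, so the condition on negative values holds.

In case (a), every coefficient of $h$ is $0$ or $1$, since $y_S<0$ occurs only when $e_S=1$. Each pattern $S'$ used in $h$ has $u_{S'}\ge1/2$, and if $\theta>0$ then $u_S\ge y=\Omega(1)$. Since $\Phi=o(1)$, any two of these patterns share $s-1$ cells. The function $\varphi-h$ is negative only on the cosets used in $h$, so the condition on negative values holds here too. ∎

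### 3.4 Families of arbitrary size

We now prove Lemma 3.1. Let $m=|A|$ and $q=m/M$. Passing to a subsequence, we may assume that $q$ is bounded or tends to infinity, and that $q/n$ converges.

If $q$ is bounded, take $h$ from Lemma 3.6(a). By (1), $Q(h)=0$ and $Q(A,h)\ge0$, so $Q(A-h)\le Q(A)$. From now on, $q\to\infty$.

**Step 1: most of $A$ lies in one $(s-1)$-coset.** We find an $(s-1)$-coset $Y=C_Z$ such that $B=A\cap Y$ and $B'=A\setminus Y$ satisfy
$$|B'|=o(M),\qquad Q(B)\le(\tau(\theta)+o(1))\Lambda M.\tag{8}$$
For $s=1$ take $Y=S_n$. For $s\ge2$, apply Lemma 3.5 to $A$, and give each pattern the weight $w_S=u_S/q$. The weights sum to $1-o(1)$, and $w_S\le1/q$ when $|S|=s$. Dividing (6) by $m^2$ gives
$$\sum_{|S\cap S'|\le s-2}w_Sw_{S'}=o(1).$$

So there is a pattern $S_0$ such that the patterns with $|S\cap S_0|=s-1$ have total weight $1-o(1)$. Divide these patterns into at most $s$ groups according to $S\cap S_0$.

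Suppose that $S,S'$ lie in the groups of $Z\ne Z'$ and share $s-1$ cells. Then $S'=Z'\cup(S\setminus Z)$ and $|S'|=s$. Thus $S'$ is determined by $S$ and $Z'$, and it has weight at most $1/q$. It follows that the product of the weights of any two groups is $o(1)$. Hence one group, say that of $Z$, has weight $1-o(1)$. With $Y=C_Z$, this gives $|B'|=o(m)$.

To improve this bound, let $W(\pi)=\sum_{z\in\pi\setminus Z}w_{Z\cup\{z\}}$, where unused patterns have weight $0$. A permutation $\pi\notin Y$ has $|\pi\cap Z|\le s-2$. If it also satisfies (5), then
$$N(\pi,A)\ge\big(p_{t-s+2}-W(\pi)-o(1)\big)m.$$

Consider the sum of $\prod_iw_{Z\cup\{z_i\}}$ over all ordered $(s+2)$-tuples of distinct cells $z_i\in\pi\setminus Z$. Its total over all $\pi\in S_n$ is at most $(n-s-2)!$. If $W(\pi)\ge\ell'/2$, then it is at least $(\ell'/4)^{s+2}$, because each weight is $o(1)$. So only $O(M/n^2)$ permutations have $W(\pi)\ge\ell'/2$.

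Consequently, all but $O(M/n^2)$ permutations $\pi\notin Y$ satisfy
$$Q(\pi,B)=N(\pi,B)-\frac bM|B|\ge\frac{\ell'}3m,$$
and the rest satisfy $Q(\pi,B)\ge-m$. Since $Q(B')\ge-|B'|^2$ and $m\le nM$,
$$Q(A)=Q(B)+2Q(B',B)+Q(B')\ge Q(B)+\frac{\ell'}2m|B'|-o(M^2).$$
We have $Q(B)\ge0$ by Lemma 2.2. The assumed bound on $Q(A)$ now gives (8).

**Step 2: rounding inside $Y$.** Identify $Y$ with $S_k$, where $k=n-s+1$ and $k!=kM$. By (8) and Lemma 2.2, $\|B^{>1}\|^2=O(M)$. Lemma 3.2, with $\epsilon=O(1/k)$, provides an integer combination $h_0$ of $s$-cosets in $Y$ such that $\|B-h_0\|^2=O(M)$.

Since $Q(B-h_0)=Q(B)$, Lemma 3.6(b) applies to $B-h_0$. We obtain an integer combination $h$ of $s$-cosets in $Y$ such that $B-h$ is a $\theta$-remainder. Then $A-h=(B-h)+B'$ is a $\theta$-remainder as well. By Lemma 2.2,
$$Q(A-h)=Q(A)-2Q(B',h).$$
It remains to show that $Q(\pi,h)\ge0$ for every $\pi\notin Y$.

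**Step 3: the case $q=\Omega(n)$.** Here $|Y|=O(m)$. Lemma 2.4, applied to $B\subseteq C_Z$, gives $Q(\pi,B)\ge(\ell'-o(1))m$ for every $\pi\notin Y$. As $\|B-h\|_1=O(M)=o(m)$, we get $Q(\pi,h)>0$.

**Step 4: the case $q=o(n)$.** By (1), it suffices to show that $h$ is a sum of $s$-cosets. For a cell $z$ of $Y\cong S_k$, let $\beta_z$ and $v_z$ be the means of $B$ and of $h$ on the corresponding coset.

Distinct cosets meet in at most $M/(k-1)$ permutations, and $B-h$ is a $\theta$-remainder. So $v_z=\beta_z+o(1)$ for all cells $z$ except one cell $z^*$, for which $v_{z^*}=\beta_{z^*}-\theta+o(1)$.

The mean of $B$ on $Y$ is $\mu=o(1)$. By (2) and (3),
$$\sum_z(\beta_z-\mu)^2\le\frac{k^2\mu}{k-1}=o(k).$$
Therefore only $o(k)$ cells have $\beta_z>1/2$. Also, there are a row $i_0$ and a column $j_0$, both avoiding $z^*$, on which $\beta_z=o(1)$ uniformly.

Use (4) to write $h=e+\sum e_zx_z$, where $e$ and the $e_z$ are integers, and $e_z=0$ on row $i_0$ and column $j_0$. Computing second differences from (3) gives $e_z=v_z+o(1)$. Since $\theta<1$, this forces $e_z\in\{0,1\}$, with $e_z=1$ only if $\beta_z>1/2$.

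The mean of $h$ on $Y$ is therefore $e+o(1)$. It also equals $\mu+O(1/k)=o(1)$, so $e=0$. Thus $h$ is a sum of cosets, and Lemma 3.1 is proved. ∎

## 4 Remainders

So far, all our estimates have been asymptotic. The next lemma is exact, because the errors in its proof are proportional to the distance of the remainder from a family.

**Lemma 4.1.** *Suppose that $N(R)\ge N(L_{|R|})$ for every family $R$ of size at most $M$. Let $\varphi$ be a $\theta$-remainder, and let $r=|\Sigma\varphi|$. Then for large $n$, we have $r<M$ and $Q(\varphi)\ge Q(L_r)$.*

The bound $r<M$ holds because $r=(\theta+o(1))M$. Section 4.1 treats $\theta=0$. Sections 4.2 and 4.3 treat $\theta>0$, for $s=t$ and $s<t$ respectively. Section 4.4 deduces the main theorems.

When $\theta>0$, we may replace $R$ by $\{\pi\in C_S:\varphi(\pi)\ge1\}$, which is the subset of $C_S$ closest to $\varphi$. We then write $\varphi=R+\psi$. The function $\psi$ has the following properties:

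- $\|\psi\|_1=o(M)$.
- $\psi\ge0$ on $R$, and $\psi\le0$ on $C_S\setminus R$.
- $|\pi\cap S|\ge s-1$ whenever $\psi(\pi)<0$.

### 4.1 Small remainders

Suppose that $\theta=0$. Replacing $\varphi$ by $-\varphi$ if necessary, assume that $\Sigma\varphi=r$.

If $\varphi$ is not Boolean, then there are $\pi,\sigma$ with $\varphi(\pi)>0\ge\varphi(\sigma)$ and $\varphi(\pi)-\varphi(\sigma)\ge2$. Move one unit from $\pi$ to $\sigma$. This preserves $\Sigma\varphi$ and does not increase $\|\varphi\|_1$. It decreases $\|\varphi\|^2$ by at least $2$, and increases $N(\varphi)$ by at most $2\|\varphi\|_1<2\Lambda$. So $Q(\varphi)$ decreases.

After finitely many moves, we reach a family of size $r$. By assumption, its value of $Q$ is at least $Q(L_r)$.

### 4.2 The last level

Suppose that $\theta>0$ and $s=t$. Then $a=0$, $b=\Lambda=(1/e+o(1))M$ and $N(L_r)=0$. Hence
$$Q(\varphi)-Q(L_r)=N(\varphi)+\Lambda\sum_\pi\varphi(\pi)(\varphi(\pi)-1).$$
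Let $\psi_+$ and $\psi_-$ be the positive and negative parts of $\psi$. The last sum is at least $2\|\psi_-\|_1+2\langle\psi_+,C_S\rangle$. Expanding $N(\varphi)$ and dropping nonnegative terms, we get
$$\frac{Q(\varphi)-Q(L_r)}2\ge\big(\Lambda\|\psi_-\|_1-N(\psi_-,R)\big)+\big(\Lambda\langle\psi_+,C_S\rangle+N(\psi_+,R)\big)-\|\psi_+\|_1\|\psi_-\|_1.\tag{9}$$
Every $\pi$ in the support of $\psi_-$ has $N(\pi,R)\le N(\pi,C_S)\le\Lambda$. So both brackets are nonnegative.

If every such $\pi$ has $N(\pi,R)\le\Lambda-M/20$, then the first bracket is at least $M\|\psi_-\|_1/20$. As $\|\psi_+\|_1=o(M)$, the right-hand side of (9) is nonnegative.

Otherwise, some such $\pi$ has $N(\pi,R)>\Lambda-M/20>0$. Then $\pi\notin C_S$ and $N(\pi,C_S\setminus R)<M/20$. Let $\sigma\notin C_S$ be arbitrary. By Lemma 2.1(c), at least $M/10$ members of $C_S$ are $t$-disjoint from both $\pi$ and $\sigma$, and so $N(\sigma,R)\ge M/20$. The second bracket is therefore at least $M\|\psi_+\|_1/20$. As $\|\psi_-\|_1=o(M)$, the right-hand side of (9) is again nonnegative.

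### 4.3 The other levels

Suppose that $\theta>0$ and $s<t$. Let $E\subseteq S_n$ be any set such that
$$N(\pi,R)=p_{t-|\pi\cap S|}|R|+o(M)\quad\text{for all }\pi\notin E.\tag{10}$$
We claim that
$$Q(\varphi)-Q(L_r)\ge N(R)-N(L_{|R|})-O(M|E|).\tag{11}$$

We have $Q(\varphi)=Q(R)+2Q(\psi,R)+Q(\psi)$ and $Q(\psi)\ge\Lambda\|\psi\|^2-2\|\psi\|_1^2$. Since $r-|R|=\Sigma\psi$, Lemma 2.5 gives
$$Q(L_r)-Q(L_{|R|})=\big(\Lambda(1-2\theta)+o(M)\big)\Sigma\psi.$$
Therefore
$$Q(\varphi)-Q(L_r)\ge N(R)-N(L_{|R|})+\sum_\pi\big(T(\pi)-o(M)|\psi(\pi)|\big),$$
where
$$T(\pi)=\Lambda\psi(\pi)^2+\psi(\pi)\big(2Q(\pi,R)-\Lambda(1-2\theta)\big).$$

For $\pi\notin E$ with $\psi(\pi)\ne0$, equation (10) gives the following table, up to errors of $o(M)$.

| Case | $Q(\pi,R)$ | Lower bound on $T(\pi)/\lvert\psi(\pi)\rvert$ |
|---|---|---|
| $\pi\in R$, $\psi(\pi)>0$ | $(1-\theta)\Lambda$ | $2\Lambda$ |
| $\pi\in C_S\setminus R$, $\psi(\pi)<0$ | $-\theta\Lambda$ | $2\Lambda$ |
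| $\pi\notin C_S$, $\psi(\pi)>0$ | at least $0$ | $2\theta\Lambda$ |
| $\pi\notin C_S$, $\psi(\pi)<0$ | $0$ | $2(1-\theta)\Lambda$ |

The last row uses $|\pi\cap S|=s-1$. As $0<\theta<1$, every summand with $\pi\notin E$ is nonnegative for large $n$. Every summand with $\pi\in E$ is at least $\Lambda\psi(\pi)^2-O(M)|\psi(\pi)|\ge-O(M)$. This proves (11).

Now suppose that $Q(\varphi)<Q(L_r)$ along a subsequence. We apply (11) twice.

Each cell outside $S$ lies in at most $M/(n-s)=O(|R|/n)$ members of $R$, so $R$ is spread in $C_S$. By Lemma 3.4, (10) holds for a set $E$ of size $o(M/n)$. Then (11) gives $N(R)\le N(L_{|R|})+o(M^2/n)$. By Lemma 2.5 at level $s+1$,
$$Q_{s+1}(R)=Q_{s+1}(L_{|R|})+N(R)-N(L_{|R|})\le o(M^2/n).$$
At level $s+1$, the parameter $\Lambda$ has order $M/n$. So Lemma 2.2 at that level gives $\|R^{>1}\|^2=o(M)$ in $C_S$.

By Lemma 2.4, (10) now holds with $E=\emptyset$. Then (11) gives
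$$Q(\varphi)-Q(L_r)\ge N(R)-N(L_{|R|})\ge0,$$
a contradiction. This completes the proof of Lemma 4.1. ∎

### 4.4 Main theorems

*Proof of Theorem 1.2.* Suppose that for some $t$ the theorem fails for infinitely many $n$. For each such $n$, let $A$ be a counterexample of the least possible size $m$. Then $m>(n-t)!$, since otherwise $L_m$ lies in a $t$-coset and $N(L_m)=0$.

Pass to a subsequence on which $(n-s)!<m\le(n-s+1)!$ for a fixed $s\in[t]$, and on which $m/M$ converges modulo $1$ to some $\theta\in[0,1)$. By Lemma 2.5,
$$Q(A)<Q(L_m)=(\tau(\theta)+o(1))\Lambda M.$$
Along a further subsequence, Lemma 3.1 provides a $\theta$-remainder $\varphi$ with $Q(\varphi)\le Q(A)$ and $\Sigma\varphi\equiv m\pmod M$.

Since $M<m$, the minimality of $m$ supplies the assumption of Lemma 4.1. With $r=|\Sigma\varphi|$, Lemmas 4.1 and 2.5 give
$$Q(A)\ge Q(\varphi)\ge Q(L_r)=Q(L_m),$$
a contradiction. ∎

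*Proof of Theorem 1.1.* Take $t=s=1$, so that $a=0$. Every permutation is disjoint from $D_n$ others. Partitioning these according to the image of $1$ gives $b=D_n/(n-1)$.

The family $L_m$ consists of $j$ pairwise disjoint $1$-cosets together with $r$ members of another. By Lemma 2.1(b), it contains exactly $b\big(\binom j2(n-1)!+jr\big)$ disjoint pairs. Now apply Theorem 1.2. ∎

*Proof of Theorem 1.3.* The graph $G_{n,t}$ is regular, say of degree $d$. A family $A$ of size $m$ has edge boundary of size $dm-m(m-1)+N(A)$. By Theorem 1.2, this is minimized by $L_m$. ∎

## References

[Ahl80] R. Ahlswede, Simple hypergraphs with maximal number of adjacent pairs of edges, *J. Combin. Theory Ser. B* 28 (1980).

[BDLST19] J. Balogh, S. Das, H. Liu, M. Sharifzadeh and T. Tran, Structure and supersaturation for intersecting families, *Electron. J. Combin.* 26 (2019).

[BL03] B. Bollobás and I. Leader, Set systems with few disjoint pairs, *Combinatorica* 23 (2003).

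[DF77] M. Deza and P. Frankl, On the maximum number of permutations with given maximal or minimal distance, *J. Combin. Theory Ser. A* 22 (1977).

[DGS16] S. Das, W. Gan and B. Sudakov, The minimum number of disjoint pairs in set systems and related problems, *Combinatorica* 36 (2016).

[EFF15] D. Ellis, Y. Filmus and E. Friedgut, A quasi-stability result for dictatorships in $S_n$, *Combinatorica* 35 (2015).

[EFF17] D. Ellis, Y. Filmus and E. Friedgut, Low-degree Boolean functions on $S_n$, with an application to isoperimetry, *Forum Math. Sigma* 5 (2017).

[EFP11] D. Ellis, E. Friedgut and H. Pilpel, Intersecting families of permutations, *J. Amer. Math. Soc.* 24 (2011).

[Fil21] Y. Filmus, Boolean functions on $S_n$ which are nearly linear, *Discrete Analysis* 2021:25.

[Fra77] P. Frankl, On the minimum number of disjoint pairs in a family of finite sets, *J. Combin. Theory Ser. A* 22 (1977).

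[KLMS24] N. Keller, N. Lifshitz, D. Minzer and O. Sheinfeld, On $t$-intersecting families of permutations, *Adv. Math.* 445 (2024).

[KZ24] A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, *Adv. Math.* 445 (2024).

[Ras77] R. Rasala, On the minimal degrees of characters of $S_n$, *J. Algebra* 45 (1977).

[Ren07] P. Renteln, On the spectrum of the derangement graph, *Electron. J. Combin.* 14 (2007).

[Tal95] M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, *Publ. Math. IHÉS* 81 (1995).
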